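\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Sums of Pairwise Coprime Squares]
{Sums of Pairwise Coprime Squares and Ternary Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer, for all sufficiently large integers, Tur\'an's question of which
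integers are sums of four pairwise coprime squares: the necessary conditions
modulo $8$ and modulo $3$ are sufficient. We prove the same for any number
$s\geq 3$ of squares, together with an asymptotic formula with a power saving
and the equidistribution of the representations on the sphere. Small common
factors are treated with theta series, and large ones by an elementary count.
The results are effective for $s\geq 4$, and for $s=3$ in each fixed square
class. It follows that every large integer is a sum of at most ten pairwise
coprime squares, and that ten cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tur\'an asked for a characterization of the positive integers that are sums of
four pairwise coprime squares (see \cite[\S C20]{guy}, where congruence
obstructions are also recorded). The closest results come from work on squares
with few prime factors. Br\"udern and Fouvry \cite{brudern-fouvry} showed that
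every large $n\equiv 4 \pmod{24}$ is a sum of four squares of almost primes.
Blomer and Br\"udern \cite{blomer-brudern} did the same with three squares for
$n\equiv 3\pmod{24}$, $5\nmid n$. The recent preprint \cite{fourprimes} gives
$\gg n(\log n)^{-C}$ representations of every large $n\equiv 4\pmod{24}$ by four
squares of primes. Only $O(n^{1/2+\eps})$ of these can repeat a prime, so that
result covers one of the six residue classes in Tur\'an's problem.

Here we treat all the classes, and any number $s\geq 3$ of squares. We place no
restriction on the square part of $n$. For three squares this requires some
care, since one-dimensional theta series could contribute as much as the main
term. We arrange the sieve so that every lattice which occurs has a single
spinor genus in its genus, and has level prime to the square part of $n$.
Bounds for Fourier coefficients and Hecke eigenvalues then apply uniformly.

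\subsection{Notation and hypothesis}

Fix $s\geq 3$ and write $|x|^2=x_1^2+\dots+x_s^2$. For $n\geq 1$ let
\begin{align*}
\cV_s(n)&:=\{x\in\Z^s : |x|^2=n\},\\
\cC_s(n)&:=\{x\in\cV_s(n) : \gcd(x_i,x_j)=1 \text{ for all } i\neq j\}.
\end{align*}
A vector in $\cC_s(n)$ has at most one even coordinate and at most one
coordinate divisible by $3$. Hence $\cC_s(n)$ is empty unless
\begin{equation}\label{eqn:adm}
n\equiv s-1,\ s \text{ or } s+3 \pmod 8
\qquad\text{and}\qquad
n\equiv s-1 \text{ or } s \pmod 3 .
\end{equation}
We call $n$ \emph{$s$-admissible} if \eqref{eqn:adm} holds.

Throughout, $P$ is a homogeneous harmonic polynomial on $\R^s$ of degree
$\nu\geq 0$. Its mean value on the unit sphere is $P(0)$. We write $\tau(m)$
and $\omega(m)$ for the numbers of divisors and of prime divisors of $m$. The
letters $A$ and $C$ denote positive constants depending on $s$ and $\nu$, which
may change from line to line. Implied constants may depend on $s$, $P$ and
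$\eps$. All constants are effective, except the one in \eqref{eqn:siegel}.

\subsection{Local densities}\label{subsec:densities}

Give $\Z_p^s$ volume one. For a compact open set $X\subset\Z_p^s$ put
$$
\sigma_p(X):=\lim_{j\to\infty}p^j\vol\{x\in X : |x|^2\equiv n \bmod p^j\},
\qquad
\sigma_\infty:=\frac{\pi^{s/2}}{\Gamma(s/2)}\,n^{s/2-1}.
$$
Let $U_p\subset\Z_p^s$ be the set of vectors with at most one coordinate
divisible by $p$, and let $E_p$ be its complement. The vectors of $U_p$ are
primitive, so Hensel's lemma gives
\begin{equation}\label{eqn:hensel}
\sigma_p(U_p)=q^{1-s}\,\#\{x\in U_p \bmod q : |x|^2\equiv n \bmod q\},
\end{equation}
where $q=p$ for odd $p$ and $q=8$ for $p=2$. The expected size of $\cC_s(n)$ is
$$
M_s(n):=\sigma_\infty\prod_p\sigma_p(U_p).
$$
Products over all primes are taken in increasing order of $p$.

\subsection{Main results}\label{subsec:main}

\noindent\emph{1. Tur\'an's problem.}
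Our first result says that \eqref{eqn:adm} is the only obstruction for large
$n$.

\begin{thm}\label{thm:main1}
For every $s\geq 3$ there is a constant $n_s$ such that an integer $n>n_s$ is a
sum of $s$ pairwise coprime squares if and only if it is $s$-admissible. For
$s\geq 4$ the constant $n_s$ is effectively computable. In particular, a large
integer $n$ is a sum of four pairwise coprime squares if and only if
$$
n\equiv 3,\ 4,\ 7,\ 12,\ 15 \text{ or } 19 \pmod{24},
$$
and a sum of three pairwise coprime squares if and only if
$$
n\equiv 2,\ 3,\ 6,\ 11,\ 14 \text{ or } 18 \pmod{24}.
$$
\end{thm}

\begin{rem}
We do not compute $n_4$. The finite, possibly empty, list of admissible
exceptions to Tur\'an's problem is therefore not determined here.
\end{rem}

\vspace{0.1in}

\noindent\emph{2. Equidistribution of pairwise coprime representations.}
We obtain Theorem~\ref{thm:main1} from the following asymptotic formula.

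\begin{thm}\label{thm:main2}
There is $\delta=\delta(s,\nu)>0$ such that, for every $s$-admissible $n$,
\begin{equation}\label{eqn:main}
\sum_{x\in\cC_s(n)}P\!\left(\frac{x}{\sqrt n}\right)
=P(0)\,M_s(n)+O\!\left(n^{s/2-1-\delta}\right).
\end{equation}
As $n\to\infty$ through $s$-admissible integers, $\#\cC_s(n)\sim M_s(n)$, and
the sets $n^{-1/2}\cC_s(n)$ become equidistributed on the unit sphere.
\end{thm}

Thus the coordinates can all be taken to be $(1+o(1))\sqrt{n/s}$. In
particular, Theorem~\ref{thm:main1} does not depend on using $1^2$ several times.

\begin{rem}
Without the coprimality condition, equidistribution for $s=3$ is due to Duke
\cite{duke} and to Duke and Schulze-Pillot \cite{duke-sp}. The idea of sieving
on the sphere with bounds for theta series that are uniform in the level is
taken from \cite{blomer} and \cite{blomer-brudern}.
\end{rem}

\begin{rem}
Coprimality is a condition in codimension two, of the kind handled by Ekedahl's
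sieve \cite{ekedahl}. Browning and Heath-Brown \cite{browning-hb} and Cao and
Huang \cite{cao-huang} developed such sieves for points of growing height on a
fixed indefinite quadric. In our problem the quadric is definite and varies
with $n$.
\end{rem}

\vspace{0.1in}

\noindent\emph{3. The number of squares needed.}
Tur\'an also suggested that five pairwise coprime squares always suffice, but
the congruences rule this out (see \cite[\S C20]{guy}). For large integers the
correct number is ten.

\begin{cor}\label{cor:ten}
Every sufficiently large integer is a sum of at most ten pairwise coprime
squares. Infinitely many integers are not sums of fewer.
\end{cor}

\vspace{0.1in}

\noindent\emph{4. Effective results for three squares.}
Our constant $n_3$ is ineffective, because $M_3(n)$ has the size of a class
number. In Section~\ref{sec:effective} we show that this is the only loss, and
we give effective statements in square classes (Theorem~\ref{thm:effective}).

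\section{Coprime vectors and sublattices}\label{sec:lattices}

In this section $n$ is $s$-admissible. We first estimate the local densities.
We then express the sieve conditions through sublattices of $\Z^s$, and finally
we bound the number of vectors in which two coordinates have a large common
factor.

For a sublattice $\Lambda\subset\Z^s$ of finite index, let $r(\gen\Lambda,n)$ be
the number of representations of $n$, averaged over the genus of $\Lambda$ with
the usual weights. In our normalization Siegel's formula \cite{siegel:forms}
reads
\begin{equation}\label{eqn:mass}
r(\gen\Lambda,n)=\sigma_\infty\prod_p\sigma_p(\Lambda\otimes\Z_p).
\end{equation}

\subsection{The size of the main term}

Let $r_3^*(n)$ be the number of primitive vectors in $\cV_3(n)$.

\begin{lem}\label{lem:local}
The following hold uniformly in $p$ and $n$.
\begin{enumerate}
\item $1\ll\sigma_p(U_p)\leq\sigma_p(\Z_p^s)\ll 1$ and
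$\sigma_p(E_p)\ll\gcd(p,n)\,p^{-2}$.
\item $r(\gen\Z^s,n)\ll n^{s/2-1+\eps}$.
\item If $s\geq 4$, then $M_s(n)\gg n^{s/2-1}$.
\item If $s=3$, then
$$
M_3(n)=r_3^*(n)\prod_{p\nmid 2n}
\left(1-\frac{3+3\leg{n}{p}}{p^2+\leg{-n}{p}p}\right)\asymp r_3^*(n).
$$
\end{enumerate}
\end{lem}

\begin{proof}
For odd $p$ let $N_p$ be the number of non-zero $x\in\F_p^s$ with $|x|^2=n$.
The standard count of points on a quadric gives
$$
\begin{array}{c|c|c}
 & p\nmid n & p\mid n\\ \hline
s=3 & p^2+\leg{-n}{p}p & p^2-1\\
s=4 & p^3-p & p^3+p^2-p-1
\end{array}
$$
and $N_p=p^{s-1}(1+O(p^{-2}))$ for $s\geq5$. The primitive vectors have density
$p^{1-s}N_p\leq 2$ for odd $p$, and density at most $8$ for $p=2$. The density
of $p\Z_p^s$ is zero unless $p^2\mid n$. In that case it is $p^{2-s}$ times the
density of $\Z_p^s$ for $n/p^2$. Summing a geometric series gives
$\sigma_p(\Z_p^s)\ll1$.

Modulo an odd $p$, at most $2p^{s-3}$ solutions have two given coordinates equal
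to zero. So the primitive vectors contribute $O(p^{-2})$ to $\sigma_p(E_p)$. The
others contribute $O(p^{-1})$, and only when $p\mid n$. This proves the bound
for $\sigma_p(E_p)$, and it shows that
\begin{equation}\label{eqn:Up}
\sigma_p(U_p)=p^{1-s}N_p+O(p^{-2})\qquad(p\text{ odd}).
\end{equation}

Next, the set counted in \eqref{eqn:hensel} is never empty. For $p=2$ and $p=3$
this is \eqref{eqn:adm}. For $p\geq5$, set $x_4=\dots=x_s=1$. The remaining
ternary equation has at least $p^2-p\geq 20$ non-zero solutions, and at most six
of them have two zero coordinates. Hence $\sigma_p(U_p)\geq q^{1-s}$. With
\eqref{eqn:Up} this completes (1).

Let $s\geq4$. Then $\sigma_p(\Z_p^s)=1+O(p^{-2})$ for $p\nmid2n$, so the product
in \eqref{eqn:mass} is $O(C^{\omega(n)})$, which gives (2). By \eqref{eqn:Up} we
have $\sigma_p(U_p)\geq1-O(p^{-2})$ for all $p$. Together with (1) this gives
(3).

Let $s=3$. The genus of $\Z^3$ has one class, so
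$r(\gen\Z^3,n)=\#\cV_3(n)\ll n^{1/2+\eps}$. By \eqref{eqn:mass} and M\"obius
inversion, $r_3^*(n)$ is $\sigma_\infty$ times the product of the densities of
the primitive vectors. We claim that
\begin{equation}\label{eqn:pdividesn}
x\in E_p\iff x\in p\Z_p^3
\qquad\text{if } p\mid 2n \text{ and } |x|^2\equiv n \bmod p^2 .
\end{equation}
For odd $p\mid n$, if $p$ divides two coordinates then it divides the third.
For $p=2$ both sides are false, since $n\equiv2,3\pmod4$. For $p\nmid2n$,
exactly $3+3\leg np$ of the $N_p$ solutions have two zero coordinates. This
gives the formula in (4). The factor at $3$, if present, equals $1$ because
$n\not\equiv1\pmod3$. The other factors lie between $1-6/(p^2-p)$ and $1$.
\end{proof}

\subsection{The lattices $\Lambda_\bd$}

For a tuple $\bd=(d_1,\dots,d_s)$ of positive integers let
$\Lambda_\bd:=d_1\Z\times\dots\times d_s\Z$. For square-free $d$ put
$$
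\cV_s(n;d):=\{x\in\cV_s(n): x\in E_p\text{ for all }p\mid d\},
\qquad
\gamma(d):=\prod_{p\mid d}\frac{\sigma_p(E_p)}{\sigma_p(\Z_p^s)}.
$$
Call a triple $\bd$ of odd square-free integers \emph{paired} if each prime
factor of $d_1d_2d_3$ divides exactly two of its entries.

\begin{lem}\label{lem:inclusion}
Let $d$ be square-free. There are integers $w(\bd)$, indexed by the $s$-tuples of
positive divisors of $d$, with $\sum_\bd|w(\bd)|\leq C^{\omega(d)}$ and the
following properties.
\begin{enumerate}
\item On $\cV_s(n)$, the indicator function of $\cV_s(n;d)$ is
$\sum_\bd w(\bd)\one_{\Lambda_\bd}$.
\item $\sum_\bd w(\bd)\,r(\gen\Lambda_\bd,n)=\gamma(d)\,r(\gen\Z^s,n)$.
\item If $s=3$ and $w(\bd)\neq0$, then $\bd=e\bd'$, where $e=\gcd(d,2n)$ and
$\bd'$ is a paired triple with entries prime to $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,s\}$ let $\one_{p,I}$ be the indicator function of the
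set of $x\in\Z_p^s$ with $p\mid x_i$ for all $i\in I$. The sum
$\sum_{j\geq2}(-1)^j(j-1)\binom mj$ is $0$ for $m\leq1$ and $1$ for $m\geq2$.
Therefore
\begin{equation}\label{eqn:inclusion}
\one_{E_p}=\sum_{|I|\geq2}(-1)^{|I|}(|I|-1)\,\one_{p,I}.
\end{equation}
When $s=3$ and $p\mid2n$ we replace \eqref{eqn:inclusion} by
$\one_{E_p}=\one_{p,\{1,2,3\}}$. By \eqref{eqn:pdividesn}, this holds for all $x$
with $|x|^2\equiv n\bmod p^2$. Multiplying these identities over $p\mid d$
defines $w(\bd)$ and proves (1) and (3). Taking the density of both sides of
each identity and using \eqref{eqn:mass} proves (2).
\end{proof}

\begin{lem}\label{lem:spinor}
If $\bd$ is a paired triple, then the genus of $\Lambda_\bd$ is a single spinor
genus.
\end{lem}

\begin{proof}
It suffices to show that, for every $p$, the spinor norms of the rotations of
$\Lambda_\bd\otimes\Z_p$ include all of $\Z_p^\times$ \cite[102:9]{omeara}. For
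odd $p$ the lattice is isometric to $\langle1,1,1\rangle$ or to
$\langle1,p^2,p^2\rangle$. In both cases it has a Jordan component of rank at
least two, and \cite[92:5]{omeara} applies. At $p=2$ it is unimodular of rank
three, and \cite[93:20]{omeara} applies.
\end{proof}

\subsection{Large common factors}

The next lemma follows Estermann's treatment of square-free values of quadratic
polynomials \cite{estermann}.

\begin{lem}\label{lem:tail}
Let $G\geq1$. The number of $x\in\cV_s(n)$ with $(x_1,x_2)\neq(0,0)$ and
$\gcd(x_1,x_2)>G$ is
$$
O\!\left(n^{s/2-1+\eps}\left(G^{-1}+n^{-1/6}\right)\right).
$$
\end{lem}

\begin{proof}
There are $O(n^{(s-3)/2})$ choices of $x_4,\dots,x_s$. Fix one, and put
$m=n-x_4^2-\dots-x_s^2$. We may assume that $1\leq m\leq n$. It is enough to
show that there are $O(n^\eps(n^{1/2}/G+n^{1/3}))$ choices of $(x_1,x_2,x_3)$.
With $g=\gcd(x_1,x_2)$ we have
\begin{equation}\label{eqn:estermann}
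m=x_3^2+kg^2,\qquad k=(x_1/g)^2+(x_2/g)^2\geq1 .
\end{equation}
Each $x_3$ gives $O(n^\eps)$ pairs $(x_1,x_2)$, so we only need to count $x_3$.

Suppose first that $G<g\leq n^{1/3}$. Let $f$ be the largest divisor of $g$ with
$f^2\mid m$. Working one prime at a time, we see that the congruence
$z^2\equiv m\pmod{g^2}$ has at most $2^{\omega(g)+1}f$ solutions. So the number
of $x_3$ is
$$
\ll n^\eps\sum_{f^2\mid m}f\sum_{\substack{G<g\leq n^{1/3}\\ f\mid g}}
\left(\frac{n^{1/2}}{g^2}+1\right)
\ll n^{\eps}\tau(m)\left(\frac{n^{1/2}}G+n^{1/3}\right).
$$

Suppose next that $g>n^{1/3}$. Then $k<n^{1/3}$. By \eqref{eqn:estermann},
$x_3+g\sqrt{-k}$ is an integer of norm $m$ in an imaginary quadratic field. For
each $k$ there are at most $6\tau(m)$ such integers. This range contributes
$O(n^{1/3+\eps})$.
\end{proof}

\section{Modular forms and bounds for Fourier coefficients}\label{sec:modular}

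Let $k\in\frac12\Z$ be fixed, with $k\geq3/2$, and let $4\mid N$. Put
$e(z)=e^{2\pi iz}$. Let $S_k(N)$ be the space of cusp forms
$f=\sum_{m\geq1}a_f(m)e(mz)$ that transform under $\Gamma_0(N)$ like the $2k$-th
power of $\sum_{m\in\Z}e(m^2z)$. We use the Petersson norm
$$
\|f\|^2=\int_{\Gamma_0(N)\backslash\mathfrak h}|f(z)|^2y^{k-2}\,dx\,dy .
$$
Let $S^*_{3/2}(N)$ be the orthogonal complement in $S_{3/2}(N)$ of the
one-dimensional theta series $\sum_m\psi(m)m\,e(tm^2z)$. For $k>3/2$ put
$S_k^*(N)=S_k(N)$.

\subsection{Known bounds}

We use three published results. The implied constants are independent of $N$.

\vspace{0.05in}

\noindent\emph{1.} If $k\geq2$ and $f\in S_k(N)$, then for all $m\geq1$
\begin{equation}\label{eqn:weil}
a_f(m)\ll N^A\|f\|\,m^{k/2-1/4+\eps}.
\end{equation}
This follows from Petersson's formula and the bounds of Weil and Sali\'e for
Kloosterman sums; see \cite[Ch.~3--5]{iwaniec:topics}.

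\vspace{0.05in}

\noindent\emph{2.} If $k\notin\Z$, $f\in S_k^*(N)$ and $t$ is square-free, then
\begin{equation}\label{eqn:iwaniec}
a_f(t)\ll N^A\|f\|\,t^{k/2-2/7+\eps}.
\end{equation}
This is due to Iwaniec \cite{iwaniec:bound} for $k\geq5/2$ and to Duke
\cite{duke} for $k=3/2$. For the dependence on $N$, see also \cite{blomer} and
\cite{duke:ternary}.

\vspace{0.05in}

\noindent\emph{3.} If $k\notin\Z$, then $S_k^*(N)$ has an orthogonal basis of
eigenforms for the operators $T(p^2)$, $p\nmid N$. Let $f$ be such an eigenform,
with eigenvalues $\lambda_p$. For $p\nmid N$ and $p^2\nmid m$, Shimura
\cite{shimura} proved that
\begin{equation}\label{eqn:shimura}
\sum_{j\geq0}a_f(mp^{2j})X^j
=a_f(m)\,\frac{1-\eta\,p^{k-3/2}X}{1-\lambda_pX+p^{2k-2}X^2},
\qquad \eta=\leg{(-1)^{k-1/2}m}{p}.
\end{equation}
The Shimura lifts of $f$ are cusp forms of weight $2k-1$ (see \cite{shimura}, and
\cite{cipra} for $k=3/2$). By Deligne's theorem \cite{deligne}, both inverse
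roots of the denominator in \eqref{eqn:shimura} have absolute value $p^{k-1}$.

\subsection{Coefficients in a square class}

\begin{lem}\label{lem:squareclass}
Let $k\notin\Z$ and $f\in S_k^*(N)$. Suppose that $m=tc^2$ with $t$ square-free
and $\gcd(c,N)=1$. Then
$$
a_f(m)\ll N^A\|f\|\,m^{k/2-2/7+\eps}.
$$
\end{lem}

\begin{proof}
Write $f=\sum_if_i$ as a sum of orthogonal eigenforms. Applying
\eqref{eqn:shimura} at each prime dividing $c$ gives
$a_{f_i}(tc^2)=b_i\,a_{f_i}(t)$, where
$$
|b_i|\leq\prod_{p^j\|c}(2j+1)p^{j(k-1)}=\tau(c^2)\,c^{k-1}.
$$
Put $F=\sum_ib_if_i$. Then $a_f(m)=a_F(t)$ and
$\|F\|\leq\tau(c^2)c^{k-1}\|f\|$. The lemma follows from \eqref{eqn:iwaniec}
applied to $F$, because $k-1<k-4/7$.
\end{proof}

\section{Equidistribution and theta series}\label{sec:proof}

We now count the vectors of $\cV_s(n;d)$, with an error that grows polynomially
in $d$. To do this we bound the Petersson norm of the cuspidal part of the theta
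series of $\Lambda_\bd$ and apply Section~\ref{sec:modular}. Lemma~\ref{lem:tail}
then allows us to stop the sieve at a small power of $n$.

If $\nu$ is odd, then $P(0)=0$ and the left side of \eqref{eqn:main} vanishes
under $x\mapsto-x$. We assume from now on that $\nu$ is even, and we put
$k=s/2+\nu$.

\subsection{The theta series associated to $\Lambda_\bd$}

Let $\Lambda=\Lambda_\bd$ and $N=4\operatorname{lcm}(d_1,\dots,d_s)^2$. Define
$$
f_{\Lambda,P}(z):=\sum_{x\in\Lambda}P(x)\,e(|x|^2z)
-P(0)\sum_{m\geq0}r(\gen\Lambda,m)\,e(mz).
$$

\begin{lem}\label{lem:norm}
We have $f_{\Lambda,P}\in S_k(N)$ and $\|f_{\Lambda,P}\|\ll N^A$. If $\bd$ is a
paired triple, then $f_{\Lambda,P}\in S_k^*(N)$.
\end{lem}

\begin{proof}
The form $\sum d_i^2y_i^2$ has level $N$, and the product of its coefficients is
a square. So its theta series, and those of its genus, have the required
transformation law (see \cite[Ch.~10]{iwaniec:topics}).

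Let $L$ be a lattice in the genus of $\Lambda$, and let $L^\#\subset N^{-1}L$ be
its dual for the bilinear form $2\,x\cdot y$. An element $\alpha\in\SL_2(\Z)$
transforms the theta series of $L$ with weight $P$ into
$$
\sum_{x\in L^\#}c_\alpha(x)P(x)\,e(|x|^2z).
$$
The $c_\alpha(x)$ are matrix entries of the unitary Weil representation attached
to $L^\#/L$. Hence $|c_\alpha(x)|\leq1$, and $c_\alpha(0)$ depends only on
$\alpha$ and the genus. It follows that every transform of $f_{\Lambda,P}$ has
constant term zero.

Distinct vectors of $L^\#$ are at distance at least $1/N$. So the sum of
$y^{k/2}|P(x)|e^{-2\pi|x|^2y}$ over non-zero $x\in L^\#$ is $O(N^A)$, uniformly
for $y\geq\sqrt3/2$. Therefore $y^{k/2}|f_{\Lambda,P}(z)|\ll N^A$ on the whole
upper half-plane. Since $\Gamma_0(N)$ has index at most $N^2$, the bound for the
norm follows.

The last assertion needs proof only for $k=3/2$, when $P$ is constant.
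Schulze-Pillot \cite{schulze-pillot} proved that the difference of the theta
series of two ternary lattices in one spinor genus is orthogonal to the
one-dimensional theta series. By Lemma~\ref{lem:spinor}, $f_{\Lambda,P}$ is a
linear combination of such differences.
\end{proof}

\subsection{Vectors with prescribed common factors}

\begin{prop}\label{prop:typeI}
Let $n$ be $s$-admissible and let $d$ be square-free. Then
$$
\sum_{x\in\cV_s(n;d)}P\!\left(\frac x{\sqrt n}\right)
=P(0)\,\gamma(d)\,r(\gen\Z^s,n)+O\!\left(d^An^{s/2-1-1/29}\right).
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inclusion} it is enough to show that, whenever $w(\bd)\neq0$,
\begin{equation}\label{eqn:lattice}
\sum_{x\in\Lambda_\bd\cap\cV_s(n)}P\!\left(\frac x{\sqrt n}\right)
-P(0)\,r(\gen\Lambda_\bd,n)\ll d^An^{s/2-1-1/29}.
\end{equation}
The left side is $n^{-\nu/2}$ times the $n$-th coefficient of
$f_{\Lambda_\bd,P}$.

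If $s\geq4$, then \eqref{eqn:weil} and Lemma~\ref{lem:norm} bound it by
$O(d^An^{(s-1)/4+\eps})$. This suffices, since $(s-1)/4\leq s/2-1-1/4$.

Let $s=3$, and write $\bd=e\bd'$ as in Lemma~\ref{lem:inclusion}(3). If
$e^2\nmid n$, both terms on the left of \eqref{eqn:lattice} vanish. Otherwise
they are unchanged when we replace $\bd$ by $\bd'$ and $n$ by $m=n/e^2$. Write
$m=tc^2$ with $t$ square-free. Then $c$ is odd, because $4\nmid n$. It is also
prime to the entries of $\bd'$, because it divides $n$. So $c$ is prime to the
level of $f_{\Lambda_{\bd'},P}$. By Lemmas \ref{lem:squareclass} and
\ref{lem:norm}, the left side of \eqref{eqn:lattice} is
$O(d^Am^{13/28+\eps})$. Finally, $13/28<1/2-1/29$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $1\leq Y\leq n$, and for $x\in\cV_s(n)$ put
$$
\beta(x):=\sum_{\substack{d\leq Y\\ x\in\cV_s(n;d)}}\mu(d).
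$$
We compare $\beta$ with the indicator function of $\cC_s(n)$. There are
$O(n^{(s-3)/2})$ vectors in $\cV_s(n)$ with two zero coordinates, and for these
we use $|\beta(x)|\leq Y$.

For any other $x$, let $D(x)$ be the product of the primes $p$ with $x\in E_p$.
It divides $\prod_{i<j}\gcd(x_i,x_j)$, and $x\in\cC_s(n)$ exactly when $D(x)=1$.
If $D(x)\leq Y$, then $\beta(x)=\sum_{d\mid D(x)}\mu(d)$ is the value of the
indicator function. If $D(x)>Y$, then $|\beta(x)|\leq\tau(D(x))\ll n^\eps$, and
some $\gcd(x_i,x_j)$ exceeds $Y^{1/s^2}$. Lemma~\ref{lem:tail} therefore gives
\begin{multline}\label{eqn:truncate}
\sum_{x\in\cC_s(n)}P\!\left(\frac x{\sqrt n}\right)
=\sum_{d\leq Y}\mu(d)\sum_{x\in\cV_s(n;d)}P\!\left(\frac x{\sqrt n}\right)\\
+O\!\left(n^{s/2-1+\eps}\left(Y^{-1/s^2}+n^{-1/6}+Yn^{-1/2}\right)\right).
\end{multline}
By Proposition~\ref{prop:typeI}, the double sum equals
\begin{equation}\label{eqn:doublesum}
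P(0)\,r(\gen\Z^s,n)\sum_{d\leq Y}\mu(d)\gamma(d)
+O\!\left(Y^{A+1}n^{s/2-1-1/29}\right).
\end{equation}

Lemma~\ref{lem:local}(1) gives $\gamma(d)\ll\gcd(d,n)\,d^{-2+\eps}$. Hence the
sum of $\gamma(d)$ over square-free $d>Y$ is $O(n^\eps/Y)$. By
Lemma~\ref{lem:local}(2), we may extend the sum in \eqref{eqn:doublesum} to all
$d$ at a cost of $O(n^{s/2-1+\eps}/Y)$. By \eqref{eqn:mass},
$$
r(\gen\Z^s,n)\sum_{d\geq1}\mu(d)\gamma(d)
=\sigma_\infty\prod_p\bigl(\sigma_p(\Z_p^s)-\sigma_p(E_p)\bigr)=M_s(n).
$$
Choosing $Y^{A+1}=n^{1/58}$ in \eqref{eqn:truncate} and \eqref{eqn:doublesum}
proves \eqref{eqn:main}.

It remains to check that the error in \eqref{eqn:main} is $o(M_s(n))$. For
$s\geq4$ this follows from Lemma~\ref{lem:local}(3). Let $s=3$ and $n>3$, and let
$h(\Delta)$ be the class number of the imaginary quadratic order of discriminant
$\Delta$. Gauss proved that
\begin{equation}\label{eqn:gauss}
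r_3^*(n)=
\begin{cases}
12\,h(-4n)&\text{if }n\equiv2\pmod4,\\
24\,h(-n)&\text{if }n\equiv3\pmod8 .
\end{cases}
\end{equation}
Siegel's theorem \cite{siegel:class} and Lemma~\ref{lem:local}(4) then give
\begin{equation}\label{eqn:siegel}
M_3(n)\gg n^{1/2-\eps}.
\end{equation}

Taking $P=1$ yields $\#\cC_s(n)\sim M_s(n)$. For general $P$ it follows that the
average of $P$ over $n^{-1/2}\cC_s(n)$ tends to $P(0)$. Harmonic polynomials span
a dense subspace of the continuous functions on the sphere, so this proves
equidistribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We saw that \eqref{eqn:adm} is necessary, and Theorem~\ref{thm:main2} shows that
it is sufficient for large $n$. For $s\geq4$ only \eqref{eqn:main} and
Lemma~\ref{lem:local}(3) are used, and both are effective. The two lists of
residues are \eqref{eqn:adm} for $s=4$ and $s=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ten}]
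The conditions \eqref{eqn:adm} are equivalent to
$$
s-n\equiv0,\ 1,\ 9,\ 13,\ 16\text{ or }21\pmod{24}.
$$
Any eight consecutive integers meet one of these classes. So every $n$ is
$s$-admissible for some $s$ with $3\leq s\leq10$, and Theorem~\ref{thm:main1}
applies.

If $n\equiv1\pmod{24}$, then $n$ is not $s$-admissible for any $s$ with
$3\leq s\leq9$. If also $n\equiv7\pmod{49}$, then $n$ is not a sum of one or two
squares. Such an integer needs at least ten.
\end{proof}

\section{Effective results for three squares}\label{sec:effective}

The bound \eqref{eqn:siegel} was our only ineffective step. In a fixed square
class it can be replaced by the class number formula for orders, as Jetchev and
Kane do for reductions of Heegner points \cite[\S6]{jetchev-kane}.

\begin{thm}\label{thm:effective}
There is an effectively computable absolute constant $B$ with the following
properties. Let $n=tc^2$ be $3$-admissible, with $t$ square-free.
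\begin{enumerate}
\item If $c>Bt^B$, then $n$ is a sum of three pairwise coprime squares.
\item The same conclusion holds whenever $n>B$, except possibly for one value of
$t$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta=\delta(3,0)$, which we may take to be less than $1/2$. Put
$\Delta=-4t$ if $n$ is even and $\Delta=-t$ if $n$ is odd. Since $c$ is odd,
$\Delta$ is a fundamental discriminant. By \eqref{eqn:main}, \eqref{eqn:gauss}
and Lemma~\ref{lem:local}(4), there is an effective $C$ such that, for $n>3$,
the set $\cC_3(n)$ is non-empty as soon as
\begin{equation}\label{eqn:criterion}
h(\Delta c^2)>C\,n^{1/2-\delta}.
\end{equation}
The class number formula for orders \cite[Thm.~7.24]{cox} gives
$$
h(\Delta c^2)\geq\tfrac13\,h(\Delta)\,\varphi(c)\gg h(\Delta)\,c^{1-\delta}.
$$

Since $h(\Delta)\geq1$, the inequality \eqref{eqn:criterion} holds once
$c^\delta$ exceeds an effective multiple of $t^{1/2}$. This proves (1).

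By Tatuzawa's theorem \cite{tatuzawa}, $h(\Delta)\gg|\Delta|^{(1-\delta)/2}$ with
an effective constant, for all negative fundamental discriminants but at most
one. Outside that exception we get $h(\Delta c^2)\gg n^{(1-\delta)/2}$. This
implies \eqref{eqn:criterion} beyond an effective bound, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{blomer}
V.~Blomer, \emph{Uniform bounds for Fourier coefficients of theta-series with
arithmetic applications}, Acta Arith. \textbf{114} (2004), 1--21.

\bibitem{blomer-brudern}
V.~Blomer and J.~Br\"udern, \emph{A three squares theorem with almost primes},
Bull. London Math. Soc. \textbf{37} (2005), 507--513.

\bibitem{browning-hb}
T.~D.~Browning and D.~R.~Heath-Brown, \emph{The geometric sieve for quadrics},
Forum Math. \textbf{33} (2021), 147--165.

\bibitem{brudern-fouvry}
J.~Br\"udern and \'E.~Fouvry, \emph{Lagrange's four squares theorem with almost
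prime variables}, J. Reine Angew. Math. \textbf{454} (1994), 59--96.

\bibitem{cao-huang}
Y.~Cao and Z.~Huang, \emph{Arithmetic purity of the Hardy--Littlewood property
and geometric sieve for affine quadrics}, preprint (2020).

\bibitem{cipra}
B.~Cipra, \emph{On the Niwa--Shintani theta-kernel lifting of modular forms},
Nagoya Math. J. \textbf{91} (1983), 49--117.

\bibitem{cox}
D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{deligne}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43}
(1974), 273--307.

\bibitem{duke}
W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass
forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{duke:ternary}
W.~Duke, \emph{On ternary quadratic forms}, J. Number Theory \textbf{110}
(2005), 37--43.

\bibitem{duke-sp}
W.~Duke and R.~Schulze-Pillot, \emph{Representation of integers by positive
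ternary quadratic forms and equidistribution of lattice points on ellipsoids},
Invent. Math. \textbf{99} (1990), 49--57.

\bibitem{ekedahl}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Pauli \textbf{40} (1991), 53--59.

\bibitem{estermann}
T.~Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann.
\textbf{105} (1931), 653--662.

\bibitem{guy}
R.~K.~Guy, \emph{Unsolved problems in number theory}, 3rd ed., Springer, 2004.

\bibitem{iwaniec:bound}
H.~Iwaniec, \emph{Fourier coefficients of modular forms of half-integral
weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem{iwaniec:topics}
H.~Iwaniec, \emph{Topics in classical automorphic forms}, Amer. Math. Soc., 1997.

\bibitem{jetchev-kane}
D.~Jetchev and B.~Kane, \emph{Equidistribution of Heegner points and ternary
quadratic forms}, Math. Ann. \textbf{350} (2011), 501--532.

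\bibitem{omeara}
O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{schulze-pillot}
R.~Schulze-Pillot, \emph{Thetareihen positiv definiter quadratischer Formen},
Invent. Math. \textbf{75} (1984), 283--299.

\bibitem{shimura}
G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math.
\textbf{97} (1973), 440--481.

\bibitem{siegel:forms}
C.~L.~Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen},
Ann. of Math. \textbf{36} (1935), 527--606.

\bibitem{siegel:class}
C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta
Arith. \textbf{1} (1935), 83--86.

\bibitem{tatuzawa}
T.~Tatuzawa, \emph{On a theorem of Siegel}, Japan. J. Math. \textbf{21} (1951),
163--178.

\bibitem{fourprimes}
\emph{Sums of four squares of primes}, preprint (2026), arXiv:2612.18845.

\end{thebibliography}

\end{document}
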